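# The Grothendieck property and small Boolean algebras with the Nikodym property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak{nik}$ and $\mathfrak{gr}$ be the least sizes of infinite Boolean algebras with the Nikodym property and the Grothendieck property, respectively. We prove in ZFC that if $\operatorname{cof}([\kappa]^\omega)=\kappa$ and some non-reflexive Grothendieck Banach space has density at most $\kappa$, then every Boolean algebra of size at most $\kappa$ embeds into an algebra of size $\kappa$ with both properties. Hence $\mathfrak{nik}\le\mathfrak{gr}$ whenever $\mathfrak{gr}<\aleph_\omega$, and $\mathfrak{gr}<\mathfrak{nik}$ would yield an inner model with a measurable cardinal. Up to large cardinals, this settles one direction of a question of Sobota and Zdomskyy.

The main step shows that the Grothendieck property implies the Nikodym property for the algebras $\mathcal P(S)\cap M$, where $M$ is a model of set theory. In contrast, under $\diamondsuit$ we construct an infinite algebra with the Grothendieck property such that no infinite quotient of any of its subalgebras has the Nikodym property.

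## 1. Introduction

By a measure on a Boolean algebra $\mathcal A$ we mean a bounded finitely additive real-valued function. A Banach space $X$ is *Grothendieck* if all weak\* null sequences in $X^*$ are weakly null.

**Definition 1.1.** A Boolean algebra $\mathcal A$ has

- the *Nikodym property* if $\sup_n\|\mu_n\|<\infty$ whenever $\mu_n$ are measures with $\sup_n|\mu_n(a)|<\infty$ for each $a\in\mathcal A$;
- the *Grothendieck property* if $C(St(\mathcal A))$ is a Grothendieck space;
- the *Vitali–Hahn–Saks property* if it has both properties.

All $\sigma$-complete algebras have the Vitali–Hahn–Saks property. Schachermayer [Sch] showed that the Nikodym property does not imply the Grothendieck property. The converse also fails consistently. Counterexamples were built by Talagrand [T2] under CH, by Sobota and Zdomskyy [SZ4] under $\mathfrak p=\mathfrak c$, and by Głodkowski and Widz [GW] by forcing.

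For some natural classes, however, the converse holds. Żuchowski [Ż, Proposition 6.1] proved that a filter on $\omega$ without the Nikodym property has the bounded Josefson–Nissenzweig property. So the countable subspaces of Stone spaces which he uses to exclude the Nikodym property exclude the Grothendieck property too. Sobota and Żuchowski [SŻ] later proved the converse for algebras generated by ideals in $\sigma$-complete algebras.

The same problem arises for small algebras. Let $\mathfrak{nik}$, $\mathfrak{gr}$ and $\mathfrak{vhs}$ be the least sizes of infinite algebras with the three properties. Then $\omega_1\le\mathfrak{nik},\mathfrak{gr}\le\mathfrak{vhs}\le\mathfrak c$. Brech [B] showed that side-by-side Sacks forcing preserves the Grothendieck property of the ground model $\mathcal P(\omega)$. The Nikodym counterpart was proved separately in [SZ1], and both results were extended in [SZ2]. Sobota [So] proved that $\mathfrak{nik}\le\kappa$ whenever $\operatorname{cof}(\mathcal N)\le\kappa=\operatorname{cof}([\kappa]^\omega)$.

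Sobota and Zdomskyy [SZ3, Section 6] asked whether either strict inequality between $\mathfrak{nik}$ and $\mathfrak{gr}$ is consistent. They also raised the possibility of a forcing which preserves the Grothendieck property of ground model $\sigma$-complete algebras but destroys their Nikodym property. Our first theorem rules out such a forcing. Here a *model* is an inner model of ZFC or an elementary submodel of a sufficiently large $H(\theta)$.

**Theorem 3.3.** *Let $M$ be a model and $S\in M$ an infinite set. If $\mathcal P(S)\cap M$ has the Grothendieck property, then it has the Nikodym property.*

Our main result follows from this. Its first condition involves an arbitrary Banach space, with no Boolean or lattice structure.

**Theorem 4.3.** *For every infinite cardinal $\kappa$ the following conditions are equivalent:*

1. *$\operatorname{cof}([\kappa]^\omega)=\kappa$ and there is a non-reflexive Grothendieck space of density at most $\kappa$;*
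2. *every Boolean algebra of size at most $\kappa$ embeds into an algebra of size $\kappa$ with the Vitali–Hahn–Saks property;*
3. *every Boolean algebra of size at most $\kappa$ embeds into an algebra of size $\kappa$ with the Grothendieck property;*
4. *some Grothendieck space of density $\kappa$ contains a copy of $\ell_1(\kappa)$.*

**Corollary 4.4.** *If $\operatorname{cof}([\mathfrak{gr}]^\omega)=\mathfrak{gr}$, then $\mathfrak{nik}\le\mathfrak{gr}=\mathfrak{vhs}$. This is the case if $\mathfrak{gr}<\aleph_\omega$, and also if there is no inner model with a measurable cardinal.*

In particular, it is a theorem of ZFC that a non-reflexive Grothendieck space of density $\omega_1$ exists if and only if $\mathfrak{vhs}=\omega_1$. The cofinality condition is necessary in Theorem 4.3. We have not been able to remove it from Corollary 4.4.

One might hope to find the required Nikodym algebra among the subalgebras or quotients of a given Grothendieck algebra. The following strong form of Talagrand's example shows that this can fail.

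**Theorem 5.6.** *Assume $\diamondsuit$. There is an infinite Boolean algebra $\mathcal A$ with the Grothendieck property such that no infinite quotient of a subalgebra of $\mathcal A$ has the Nikodym property.*

Section 2 collects the classical facts we use. Section 3 treats algebras of sets from a model, and Section 4 treats sizes and densities. The construction under $\diamondsuit$ occupies Section 5. We close with two questions.

## 2. Preliminaries

Banach spaces are real and compact spaces are Hausdorff. The cardinal $\operatorname{cof}([\kappa]^\omega)$ is the least size of a family of countable subsets of $\kappa$ such that each countable subset of $\kappa$ is contained in a member of the family. It is at least $\kappa$ for uncountable $\kappa$.

An *antichain* is a sequence of pairwise disjoint elements of an algebra, with zeros allowed. Measures on $\mathcal A$ are identified with Radon measures on the Stone space $St(\mathcal A)$. We write $|\mu|$ for the variation of $\mu$, and put $(\mu\restriction a)(b)=\mu(a\wedge b)$. A sequence of measures is *bounded* if it is bounded in norm, and *pointwise null* if it tends to $0$ on each element of $\mathcal A$. These two conditions together are equivalent to being weak\* null. The Grothendieck property passes to quotients.

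The first lemma is a form of the Dieudonné–Grothendieck criterion for weak compactness, see [D, Theorem VII.14].

**Lemma 2.1.** *An algebra $\mathcal A$ has the Grothendieck property if and only if $\mu_n(a_n)\to0$ for every bounded pointwise null sequence $\langle\mu_n\rangle$ and every antichain $\langle a_n\rangle$.*

Call a sequence of measures *normal* if its terms have norm one and are pairwise singular. The Kadec–Pełczyński–Rosenthal splitting lemma shows that an algebra without the Grothendieck property carries a weak\* convergent normal sequence, see [GW, Section 3]. Passing to $(\rho_{2m}-\rho_{2m+1})/2$ gives the next statement.

**Lemma 2.2.** *An algebra without the Grothendieck property carries a pointwise null normal sequence.*

**Lemma 2.3.** *If $\langle\mu_n\rangle$ is pointwise bounded but not bounded, then there are an antichain $\langle a_k\rangle$ and indices $n_k$ with $|\mu_{n_k}|(a_k)>k$.*

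*Proof.* Call $a$ large if $\sup_n|\mu_n|(a)=\infty$. The unit is large. Given a large $a$ and $k\in\omega$, choose $n_k$ and $b\le a$ with $|\mu_{n_k}(b)|>k+\sup_n|\mu_n(a)|$. Both $b$ and $a\setminus b$ have $|\mu_{n_k}|$-measure greater than $k$, and one of them is large. Continue with that one, and let $a_k$ be the other. $\square$

Haydon [H] proved that the dual of a non-reflexive Grothendieck space contains $L_1(2^{\omega_1})$. By the Pełczyński–Hagler theorem [Hag], a space whose dual contains $L_1[0,1]$ contains $\ell_1$. Thus we have the following.

**Lemma 2.4.** *Every non-reflexive Grothendieck space contains a copy of $\ell_1$.*

Separable Grothendieck spaces are reflexive. We also use Rosenthal's lemma, the theorems of Mazur and Schur (see [D]), and the injectivity of $\ell_\infty(S)$ and of $L_\infty$ over a $\sigma$-finite measure.

## 3. The Grothendieck property and antichains in models

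Fix a model $M$ and an infinite set $S\in M$, and write $\mathcal P_M(S)=\mathcal P(S)\cap M$. Properties of this algebra are always evaluated in the universe. Measures and sequences need not belong to $M$ unless we say so.

A bounded function $g\colon S\to\mathbb R$ which belongs to $M$ has its sets $\{g\ge q\}$, $q\in\mathbb Q$, in $M$. It is therefore a uniform limit of $\mathcal P_M(S)$-simple functions, and can be integrated against any measure on $\mathcal P_M(S)$.

The next proposition replaces an arbitrary antichain by one which lies in $M$ as a sequence. We multiply the measures by Rademacher functions in an additional variable, apply the Grothendieck property there, and recover disjointness from Bessel's inequality.

**Proposition 3.1.** *Suppose that $\mathcal P_M(S)$ has the Grothendieck property. Let $\langle\mu_k\rangle$ be measures on it of norm at most one, and let $\langle a_k\rangle$ be an antichain with $\inf_k|\mu_k|(a_k)>0$. Then for every $f\in\omega^\omega$ there is an antichain $\langle b_j\colon j\in\omega\rangle\in M$ of subsets of $S$ such that*
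$$\limsup_{k\to\infty}|\mu_k(b_{f(k)})|>0.$$

*Proof.* Shrinking the sets $a_k$, we may assume that $\inf_k|\mu_k(a_k)|>0$.

In $M$, choose a finitely additive probability $m$ on the power set of $\omega$ which extends asymptotic density. Let $r_j(n)$ be $1$ or $-1$ according as the $j$-th binary digit of $n$ is $0$ or $1$. The functions $r_j$ are orthonormal with respect to $m$.

Since $M$ contains a bijection between $S$ and $S\times\omega$, the algebra $\mathcal B=\mathcal P_M(S\times\omega)$ has the Grothendieck property. For $E\in\mathcal B$ and $s\in S$ put
$$g^E_j(s)=\int_{E_s}r_j\,dm,\qquad\text{where }E_s=\{n\colon(s,n)\in E\}.$$
The sequence $\langle g^E_j\colon j\in\omega\rangle$ belongs to $M$. By Bessel's inequality,
$$\sum_j g^E_j(s)^2\le1\quad\text{for every }s\in S.\tag{3.1}$$

The formula $\nu_k(E)=\int_Sg^E_{f(k)}\,d\mu_k$ defines a bounded sequence of measures on $\mathcal B$. The sets $E_k=a_k\times\{r_{f(k)}=1\}$ form an antichain in $\mathcal B$, and $\nu_k(E_k)=\mu_k(a_k)/2$. By Lemma 2.1, there are $E\in\mathcal B$ and a positive integer $L$ with $\limsup_k|\nu_k(E)|>1/L$.

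Write $g_j=g_j^E$. This function is uniformly within $1/L$ of
$$\frac1L\sum_{l=1}^L\big(\chi_{\{g_j\ge l/L\}}-\chi_{\{-g_j\ge l/L\}}\big).$$
Hence there are $l\in\{1,\dots,L\}$ and a sign $\epsilon$ such that the sets $d_j=\{\epsilon g_j\ge l/L\}$ satisfy $\limsup_k|\mu_k(d_{f(k)})|>0$.

By (3.1), each point of $S$ lies in at most $L^2$ of the sets $d_j$. For $i<L^2$, let $b^i_j$ consist of those points of $d_j$ which lie in exactly $i$ of the sets $d_0,\dots,d_{j-1}$. Each sequence $\langle b^i_j\colon j\in\omega\rangle$ is an antichain belonging to $M$, and $d_j$ is the disjoint union of the sets $b^i_j$, $i<L^2$. One of these finitely many antichains is as required. $\square$

The selection of distinct points in the next proof is borrowed from Bartoszyński's work on infinitely often equal reals, see [BJ, Section 2.4].

**Lemma 3.2.** *Suppose that $\mathcal P_M(S)$ has the Grothendieck property. For every infinite $W\subseteq\omega$ there is an uncountable almost disjoint subfamily of $\mathcal P_M(\omega)$ whose members all have infinite intersection with $W$.*

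*Proof.* Fix a one-to-one sequence $\langle s_k\rangle\in M$ in $S$. Given $f\in\omega^\omega$, apply Proposition 3.1 to the measures $\delta_{s_k}$. Let $h(k)$ be the index $j$ with $s_k\in b_j$, or $0$ if there is none. Then $h\in M$ and $h(k)=f(k)$ infinitely often. As $f$ was arbitrary, $\omega^\omega\cap M$ is uncountable, and so is $2^\omega\cap M$.

Now code finite sets by integers. We obtain a sequence $\langle H_k\rangle\in M$ of subsets of $\omega$ such that, for infinitely many $k$, the set $H_k$ consists of the first $2^{k+1}$ elements of $W$. Replacing the sets of the wrong size, we may assume that $|H_k|=2^{k+1}$ for all $k$.

There are fewer than $2^{k+1}$ binary sequences of length at most $k$. So $M$ contains an injection $e\colon2^{<\omega}\to\omega$ with $e(\sigma)\in H_{|\sigma|}$ for all $\sigma$. The sets $\{e(t\restriction k)\colon k\in\omega\}$, for $t\in2^\omega\cap M$, form the required family. $\square$

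**Theorem 3.3.** *Let $M$ be a model and $S\in M$ an infinite set. If $\mathcal P(S)\cap M$ has the Grothendieck property, then it has the Nikodym property.*

*Proof.* Suppose not. By Lemma 2.3, there are a pointwise bounded sequence $\langle\mu_k\rangle$ and an antichain $\langle a_k\rangle$ with $|\mu_k|(a_k)>k$.

**Step 1.** Apply Proposition 3.1 to the measures $(\mu_k\restriction a_k)/|\mu_k|(a_k)$ and the identity function. We get an antichain $\langle b_k\rangle\in M$ and an infinite set $W_0$ along which
$$|\mu_k|(b_k)\ge|\mu_k(a_k\cap b_k)|\to\infty.$$
We may assume that $|\mu_k|(b_k)>0$ for all $k\in W_0$.

Apply the proposition again, to the measures $(\mu_k\restriction b_k)/|\mu_k|(b_k)$, $k\in W_0$, with $f$ the increasing enumeration of $W_0$. Let $\langle b'_k\rangle\in M$ be the resulting antichain, and put $c_k=b_k\cap b'_k$. Then $\langle c_k\rangle\in M$, and there is an infinite $W\subseteq W_0$ with
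$$\lim_{k\in W}|\mu_k(c_k)|=\infty.\tag{3.2}$$

**Step 2.** We use a standard almost disjointness argument, as in [B] and [SZ2]. For $Y\in\mathcal P_M(\omega)$ the set $c_Y=\bigcup_{j\in Y}c_j$ belongs to $M$. Let $\lambda=\sum_k2^{-k}|\mu_k|/\|\mu_k\|$. The formula
$$\lambda_*(Y)=\lambda(c_Y)-\sum_{j\in Y}\lambda(c_j)$$
defines a non-negative measure on $\mathcal P_M(\omega)$ which vanishes on finite sets. It is positive on only countably many members of any almost disjoint family.

By Lemma 3.2, there is $Y\in M$ such that $\lambda_*(Y)=0$ and $Y\cap W$ is infinite. Then $\lambda(c_{Y\setminus n})\to0$ as $n\to\infty$. Therefore
$$\mu_k(c_Z)=\sum_{j\in Z}\mu_k(c_j)\quad\text{for all }k\in\omega\text{ and }Z\in\mathcal P_M(Y).\tag{3.3}$$

**Step 3.** For $k\in Y\cap W$ let $x_k=\langle\mu_k(c_j)\colon j\in Y\rangle\in\ell_1(Y)$. By (3.2), $\|x_k\|\to\infty$. Regard $\ell_1(Y)$ isometrically as a space of measures on $\mathcal P_M(Y)$. By (3.3), the measures $x_k$ are pointwise bounded, so the measures $x_k/\|x_k\|$ form a weak\* null sequence.

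The algebra $\mathcal P_M(Y)$ is a quotient of $\mathcal P_M(S)$, so it has the Grothendieck property. Thus $x_k/\|x_k\|\to0$ weakly in $\ell_1(Y)$, which contradicts Schur's theorem. $\square$

**Corollary 3.4.** *Every forcing which preserves the Grothendieck property of the ground model algebra $\mathcal P(S)$ preserves its Nikodym property.*

No properness or covering assumption on the forcing is needed here.

## 4. $\mathfrak{nik}$ vs $\mathfrak{gr}$

An elementary submodel $M$ is *$\omega$-covering* if each countable subset of $M$ is contained in a countable element of $M$. We first transfer the Grothendieck property from an arbitrary Banach space to the algebras of Section 3.

**Proposition 4.1.** *Let $M\prec H(\theta)$ be $\omega$-covering. Suppose that $X\in M$ is a non-reflexive Grothendieck space and that $X\cap M$ is dense in $X$. Then $\mathcal P_M(S)$ has the Grothendieck property for every infinite $S\in M$ with $\ell_\infty(S)\in H(\theta)$.*

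*Proof.* Otherwise Lemma 2.1 gives, after changing signs and passing to a subsequence, a weak\* null sequence $\langle\mu_n\rangle$, an antichain $\langle a_n\rangle$ and $\varepsilon>0$ with $\mu_n(a_n)>\varepsilon$. By Rosenthal's lemma, we may assume that $\sum_{m\ne n}|\mu_n|(a_m)<\varepsilon/2$ for all $n$. Thus
$$\mu_n(a_0\cup\dots\cup a_N)>\varepsilon/2\quad\text{whenever }n\le N.\tag{4.1}$$

By $\omega$-covering, there is a sequence $\langle c_i\rangle\in M$ enumerating a subalgebra of $\mathcal P(S)$ which contains all the sets $a_n$. By Lemma 2.4, there is a normalized sequence $\langle x_i\rangle\in M$ in $X$ equivalent to the usual basis of $\ell_1$. Since $\ell_\infty(S)$ is injective, there is a bounded operator $T\colon X\to\ell_\infty(S)$ with $Tx_i=\chi_{c_i}$ for all $i$. By elementarity, we may take $T\in M$.

For $x\in X\cap M$ we have $Tx\in M$, so $Tx$ is a uniform limit of $\mathcal P_M(S)$-simple functions. By density, the latter holds for every $x\in X$. Hence $\varphi_n(x)=\int Tx\,d\mu_n$ defines a weak\* null sequence in $X^*$, which must be weakly null.

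For each $N$ there is $i$ with $c_i=a_0\cup\dots\cup a_N$. By (4.1), $\varphi_n(x_i)>\varepsilon/2$ for all $n\le N$. So every convex combination of the functionals $\varphi_n$ has norm at least $\varepsilon/2$, contrary to Mazur's theorem. $\square$

The next result accounts for the cofinality condition.

**Proposition 4.2.** *If $\kappa$ is infinite and a Grothendieck space $X$ contains a copy of $\ell_1(\kappa)$, then $\operatorname{cof}([\kappa]^\omega)\le\operatorname{dens}(X)$.*

*Proof.* Let $\Gamma=\kappa^{<\omega}$. Let $m$ be the product probability on $\{-1,1\}^\Gamma$, with coordinate functions $r_s$, $s\in\Gamma$. Choose a normalized family $\langle x_s\colon s\in\Gamma\rangle$ in $X$ equivalent to the basis of $\ell_1(\Gamma)$. By injectivity, there is a bounded operator $T\colon X\to\ell_\infty(\omega,L_\infty(m))$ with
$$Tx_s=(r_{s\restriction0},r_{s\restriction1},\dots,r_s,0,0,\dots).$$

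For $x\in X$, the set $\Gamma_x=\{s\colon\int(Tx)_{|s|}\,r_s\,dm\ne0\}$ is countable by Bessel's inequality. Let $C_x\subseteq\kappa$ be the countable set of all terms of sequences in $\Gamma_x$.

Fix a dense set $D\subseteq X$ and any $h\in\kappa^\omega$. The functionals $\varphi_n(x)=\int(Tx)_n\,r_{h\restriction n}\,dm$ are bounded in norm and satisfy $\varphi_n(x_{h\restriction N})=1$ for $n\le N$. By Mazur's theorem they are not weakly null, and so they are not weak\* null. Thus some $x\in D$ has $h\restriction n\in\Gamma_x$ for infinitely many $n$. The range of $h$ is then contained in $C_x$. Hence the sets $C_x$, $x\in D$, are cofinal among the countable subsets of $\kappa$. $\square$

**Theorem 4.3.** *For every infinite cardinal $\kappa$ the following conditions are equivalent:*

1. *$\operatorname{cof}([\kappa]^\omega)=\kappa$ and there is a non-reflexive Grothendieck space of density at most $\kappa$;*
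2. *every Boolean algebra of size at most $\kappa$ embeds into an algebra of size $\kappa$ with the Vitali–Hahn–Saks property;*
3. *every Boolean algebra of size at most $\kappa$ embeds into an algebra of size $\kappa$ with the Grothendieck property;*
4. *some Grothendieck space of density $\kappa$ contains a copy of $\ell_1(\kappa)$.*

*Proof.* $(1)\Rightarrow(2)$ Let $X$ be the given space, with a dense subset $D$ of size at most $\kappa$. Note that $\kappa$ is uncountable. Represent the given algebra $\mathcal B$ as a subalgebra of $\mathcal P(\kappa)$.

We close off in $\omega_1$ steps, as in [So]. For a large $\theta$, build an increasing chain $\langle M_\alpha\colon\alpha<\omega_1\rangle$ of elementary submodels of $H(\theta)$ of size $\kappa$ such that

- $\kappa\cup\mathcal B\cup D\cup\{\kappa,X\}\subseteq M_0$;
- $M_{\alpha+1}$ includes a cofinal subfamily of $[M_\alpha]^\omega$.

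The union $M$ is $\omega$-covering. The algebra $\mathcal P_M(\kappa)$ has size $\kappa$ and contains $\mathcal B$. It has the Grothendieck property by Proposition 4.1, and hence the Nikodym property by Theorem 3.3.

$(2)\Rightarrow(3)$ This is immediate.

$(3)\Rightarrow(4)$ Embed the free algebra on $\kappa$ generators into an algebra $\mathcal A$ as in (3). The $\pm1$-valued functions corresponding to the generators span $\ell_1(\kappa)$ in $C(St(\mathcal A))$, a space of density $\kappa$.

$(4)\Rightarrow(1)$ The space is not reflexive, so $\kappa$ is uncountable. Apply Proposition 4.2. $\square$

**Corollary 4.4.** *If $\operatorname{cof}([\mathfrak{gr}]^\omega)=\mathfrak{gr}$, then $\mathfrak{nik}\le\mathfrak{gr}=\mathfrak{vhs}$. This is the case if $\mathfrak{gr}<\aleph_\omega$, and also if there is no inner model with a measurable cardinal.*

*Proof.* For an infinite algebra $\mathcal A$, the space $C(St(\mathcal A))$ is non-reflexive and has density $|\mathcal A|$. So the first assertion follows from Theorem 4.3.

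In ZFC we have $\operatorname{cof}([\aleph_n]^\omega)=\aleph_n$ for $1\le n<\omega$. If there is no inner model with a measurable cardinal, the Dodd–Jensen covering theorem [DJ] gives $\operatorname{cof}([\kappa]^\omega)=\kappa$ for every $\kappa$ of uncountable cofinality. Finally, $\mathfrak{gr}$ has uncountable cofinality, because an algebra with the Grothendieck property is not the union of a strictly increasing sequence of subalgebras [Sch, Proposition 4.6]. $\square$

Applying Theorem 4.3 to the least possible density gives one more consequence.

**Corollary 4.5.** *Let $\delta$ be the least density of a non-reflexive Grothendieck space. If $\operatorname{cof}([\delta]^\omega)=\delta$, in particular if $\delta<\aleph_\omega$, then $\delta=\mathfrak{gr}=\mathfrak{vhs}$.*

## 5. A hereditary failure of the Nikodym property

We build an inverse limit of metrizable compact spaces, in the tradition of Fedorchuk [F] and Talagrand [T1]. Using Rademacher functions to witness the failure of the Nikodym property is Talagrand's idea [T2]. Here we correct densities rather than sets, which makes the corrections linear. This lets us preserve countably many witnesses at each step, and place them inside prescribed closed sets.

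### 5.1. Balanced systems

**Definition 5.1.** A *balanced system* on a zero-dimensional compact space $K$ consists of a Radon probability $\lambda$, continuous functions $r_n\colon K\to\{-1,1\}$, families $\mathcal F_k$ for $k\ge1$, and an infinite set $W$ of positive integers, such that:

- (B1) the functions $r_n$ are independent and have mean zero with respect to $\lambda$;
- (B2) for each clopen $c$, we have $\int_cr_n\,d\lambda=0$ for all but finitely many $n$;
- (B3) $\mathcal F_k$ consists of $k$ disjoint non-empty closed sets, and the sets $\bigcup\mathcal F_k$ are pairwise disjoint;
- (B4) for each clopen $c$, the numbers $d_k(c)=|\{F\in\mathcal F_k\colon F\subseteq c\}|/k$ tend to $\lambda(c)$ along $W$.

Let $\pi\colon K'\to K$ be a continuous surjection. A *lifting* of the system is a balanced system on $K'$ consisting of a measure which projects to $\lambda$, the functions $r_n\circ\pi$, the families $\{\pi^{-1}[F]\colon F\in\mathcal F_k\}$, and a set $W'\subseteq^*W$.

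**Lemma 5.2.** *Let $K$ be a zero-dimensional compact metrizable space, $L\subseteq K$ a closed set, and $e\colon K\to2^\omega$ a continuous map with $e[L]=2^\omega$. There is a balanced system on $K$ in which all members of the families $\mathcal F_k$ are singletons in $L$, and each $r_n$ is a function of finitely many coordinates of $e$.*

*Proof.* The map $e\restriction L$ has a Borel right inverse. Its range is an uncountable Borel set, so it contains a Cantor set $P$, on which $e$ is one-to-one. Identify $P$ with $\{-1,1\}^\omega$, and let $\lambda$ be the product probability on $P$.

Since $e\restriction P$ is an embedding, the $n$-th coordinate function of $P$ extends to a function $r_n\colon K\to\{-1,1\}$ of finitely many coordinates of $e$. Conditions (B1) and (B2) hold. For each $k$, choose $k$ previously unused points of $P$, spread as evenly as possible among the cylinders of length $\lfloor\frac12\log_2k\rfloor$. Their singletons form $\mathcal F_k$. Let $W$ be the set of all positive integers. $\square$

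### 5.2. Corrections

Fix a balanced system on $K$. Integrals in this subsection are taken with respect to $\lambda$, and $R$ denotes the linear span of the functions $r_n$. We need a local Khintchine inequality of the kind due to Zygmund and to Sagher and Zhou [SaZ], and we include a proof.

**Lemma 5.3.** *For every Borel set $E$ with $\lambda(E)>0$ there are $N$ and $C$ such that every $f=\sum_n\alpha_nr_n\in R$ satisfies*
$$\Big(\sum_{n\ge N}\alpha_n^2\Big)^{1/2}\le C\int_E|f|\qquad\text{and}\qquad\Big(\int_Ef^2\Big)^{1/2}\le C\int_E|f|.$$

*Proof.* Let $\phi$ be the conditional expectation of $\chi_E$ given all the functions $r_n$. Choose $t>0$ such that $H=\{\phi\ge t\}$ has positive measure. By martingale convergence, there are $N$ and an atom $Q$ of the algebra generated by $r_0,\dots,r_{N-1}$ with $\lambda(Q\setminus H)\le\lambda(Q)/16$.

On $Q$ we have $f=\beta+\sum_{n\ge N}\alpha_nr_n$ for a constant $\beta$. Put $s=(\beta^2+\sum_{n\ge N}\alpha_n^2)^{1/2}$. By symmetry and Khintchine's inequality, $\int_Q|f|\ge\lambda(Q)s/2$. By the Cauchy–Schwarz inequality, $\int_{Q\setminus H}|f|\le\lambda(Q)s/4$. Hence
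$$\int_E|f|=\int\phi|f|\ge t\lambda(Q)s/4,$$
which gives the first estimate.

It follows that the $L_1(E)$-norm of $\sum_{n<N}\alpha_nr_n$ is at most a constant times $\int_E|f|$. Such sums form a finite-dimensional subspace of $L_1(E)$, on which the $L_1(E)$-norm and the $L_2(E)$-norm are equivalent. Together with the first estimate, this gives the second. $\square$

A *frame* is a triple $(u,v,\mathcal Q)$, where $\mathcal Q$ is a finite clopen partition of $K$, and $u,v$ are disjoint unions of members of $\mathcal Q$. Members disjoint from $u\cup v$ are called *free*. A Borel function $g\colon K\to[0,1]$ is *admissible* for the frame if

- $g=1$ on $u$ and $g=0$ on $v$;
- for some $\gamma>0$ we have $\gamma\le g\le1-\gamma$ outside $u\cup v$;
- for each $c\in\mathcal Q$, we have $\int_cgr_n=0$ for all but finitely many $n$.

**Lemma 5.4.** *Let $g$ be admissible for $(u,v,\mathcal Q)$ and let $\eta>0$. There is $\delta>0$ with the following property. Suppose that $(u',v',\mathcal Q')$ is a frame such that $u\subseteq u'$, $v\subseteq v'$, $\mathcal Q'$ refines $\mathcal Q$, and the set $Z=(u'\cup v')\setminus(u\cup v)$ has $\lambda(Z)<\delta$. Then there is $g'$ admissible for $(u',v',\mathcal Q')$ such that $\|g'-g\|_1<\eta$ and*
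$$\int_cg'r_n=\int_cgr_n\quad\text{for all }c\in\mathcal Q\text{ and }n\in\omega.\tag{5.1}$$

*Proof.* Take $\gamma$ as above and $0<\varepsilon<\min(\gamma,\eta)/3$. For a free $c\in\mathcal Q$ of positive measure and $f\in R$, Lemma 5.3 gives $\int_{c\cap Z}|f|\le C\sqrt{\lambda(Z)}\int_c|f|$. So we can choose $\delta<\varepsilon$ such that $\lambda(Z)<\delta$ implies
$$\int_{c\cap Z}|f|\le\varepsilon\int_{c\setminus Z}|f|\tag{5.2}$$
for all such $c$ and $f$.

**Step 1.** Let $g_0$ equal $1$ on $u'$, $0$ on $v'$, and $g$ elsewhere. For $c$ as above, (5.2) shows that
$$f\restriction(c\setminus Z)\longmapsto\int_c(g-g_0)f\qquad(f\in R)$$
is a well-defined functional of norm at most $\varepsilon$ on a subspace of $L_1(c\setminus Z)$. By the Hahn–Banach theorem, it is represented by a Borel function $p_c$ which vanishes outside $c\setminus Z$ and satisfies $|p_c|\le\varepsilon$. Then $g_1=g_0+\sum_cp_c$ satisfies (5.1) in place of $g'$.

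**Step 2.** For each free $d\in\mathcal Q'$ of positive measure, the sequence $y^d_n=\int_dg_1r_n$ is square summable. By Lemma 5.3, for all large $N$ the functional
$$\Big(\sum_n\alpha_nr_n\Big)\restriction d\longmapsto\sum_{n\ge N}\alpha_ny^d_n$$
is well defined and has norm at most $\varepsilon$ on a subspace of $L_1(d)$. Fix one $N$ which works for all these $d$. Take it so large that, for $n\ge N$, we also have $\int_dr_n=0$ for all $d\in\mathcal Q'$ and $\int_cgr_n=0$ for all $c\in\mathcal Q$.

Represent each functional by a Borel function $q_d$ which vanishes outside $d$ and satisfies $|q_d|\le\varepsilon$. Put $g'=g_1-\sum_dq_d$.

For $n\ge N$ we have $\int_dg'r_n=0$ for every $d\in\mathcal Q'$, so both sides of (5.1) vanish. For $n<N$ we have $\int q_dr_n=0$, so (5.1) follows from Step 1. Finally, $|g'-g|\le2\varepsilon$ outside $Z$. Thus $g'$ is admissible and $\|g'-g\|_1\le\delta+2\varepsilon<\eta$. $\square$

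### 5.3. The construction

**Proposition 5.5.** *Let $K$ be a zero-dimensional compact metrizable space with countably many balanced systems, and let $\langle\rho_m\rangle$ be a normal sequence of measures on $K$. There is a closed set $K'\subseteq K\times2$ projecting onto $K$ such that:*

1. *each of the systems has a lifting to $K'$;*
2. *if $\rho'_m$ are norm-one measures on $K'$ projecting to $\rho_m$, then $\rho'_m(a)\not\to0$, where $a=K'\cap(K\times\{1\})$.*

*Proof.* Index the systems by an initial segment of $\omega$, using superscripts $i$. After changing signs and passing to a subsequence, we may assume that $\|\rho_m^+\|\ge1/2$ and that $|\rho_m|$ converges weak\* to a probability $\sigma$.

Choose pairwise disjoint compact sets $Z_m^+,Z_m^-$, $m\in\omega$, such that $\rho_m$ is non-negative on $Z_m^+$, non-positive on $Z_m^-$, and $|\rho_m|(Z_m^+\cup Z_m^-)>0.9$. In particular, $\rho_m(Z_m^+)>0.4$.

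We construct frames $(u_t,v_t,\mathcal Q_t)$, $t\in\omega$, starting with $(\emptyset,\emptyset,\{K\})$. The sets $u_t,v_t$ will increase, and $w_t=u_t\cup v_t$ will satisfy $\sigma(w_t)<0.1$. For $i\le t$ we also construct a function $g^i_t$, admissible for the $t$-th frame in the $i$-th system. The first such function, $g^i_i$, equals $1$ on $u_i$, $0$ on $v_i$, and $1/2$ elsewhere. It is admissible by (B2).

At step $t$, take $\delta_t$ from Lemma 5.4 which works for $\eta=2^{-t}$ and all $g^i_t$, $i\le t$. Call a Borel set $Z$ *small* if $\sigma(Z)<0.1-\sigma(w_t)$ and $\lambda^i(Z)<\delta_t$ for all $i\le t$. In a disjoint sequence of Borel sets, all but finitely many terms are small. Every small compact set has a small clopen neighbourhood.

Each step is assigned either to the sequence $\langle\rho_m\rangle$ or to a system $i\le t$, and each assignment occurs infinitely often. In both cases we choose disjoint compact sets $A_t,B_t\subseteq K\setminus w_t$ with small union.

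**Case 1: the sequence.** Choose $m>t$ such that $Z_m^+\cup Z_m^-$ is small and $|\rho_m|(w_t)<0.1$. Put $A_t=Z_m^+\setminus w_t$ and $B_t=Z_m^-\setminus w_t$. Then
$$\rho_m(A_t)>0.3,\qquad|\rho_m|\big(K\setminus(A_t\cup B_t)\big)<0.2.\tag{5.3}$$

**Case 2: the system $i$.** Let $\varepsilon=2^{-t}/|\mathcal Q_t|$. Choose $k\in W^i$ with $k>\max(t,1/\varepsilon)$ such that $\bigcup\mathcal F^i_k$ is small and $|d^i_k(c)-\lambda^i(c)|<\varepsilon$ for all $c\in\mathcal Q_t$.

For each free $c\in\mathcal Q_t$, divide the members of $\mathcal F^i_k$ contained in $c$ into two groups. We can do this so that the sizes of the groups, divided by $k$, are within $2\varepsilon$ of $\int_cg^i_t\,d\lambda^i$ and $\int_c(1-g^i_t)\,d\lambda^i$, respectively. Let $A_t$ be the union of all sets in the first groups, and $B_t$ the union of all sets in the second groups.

In either case, choose disjoint clopen sets $u_{t+1}\supseteq u_t\cup A_t$ and $v_{t+1}\supseteq v_t\cup B_t$ with $w_{t+1}\setminus w_t$ small. Refine $\mathcal Q_t$ to a partition $\mathcal Q_{t+1}$ such that $u_{t+1}$, $v_{t+1}$ and the $t$-th clopen subset of $K$, in a fixed enumeration, are unions of its members. Lemma 5.4 gives the functions $g^i_{t+1}$ for $i\le t$. This completes the recursion.

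Let $U=\bigcup_tu_t$ and $V=\bigcup_tv_t$, and put
$$K'=\big((K\setminus V)\times\{1\}\big)\cup\big((K\setminus U)\times\{0\}\big).$$
This set is closed and projects onto $K$. All its points over $U$ lie in $a$, and none of its points over $V$ do.

We first check (2). Since $\|\rho'_m\|=\|\rho_m\|$, the variation $|\rho'_m|$ projects to $|\rho_m|$. By (5.3), $\rho'_m(a)>0.3-0.2$ for each of the infinitely many $m$ chosen in Case 1.

For (1), fix a system and omit its superscript. The functions $g_t$ converge in $L_1(\lambda)$ to a function $g$ with values in $[0,1]$, equal to $1$ on $U$ and to $0$ on $V$. Hence
$$\lambda'=(g\lambda)\otimes\delta_1+((1-g)\lambda)\otimes\delta_0$$
is a probability on $K'$ which projects to $\lambda$. Conditions (B1) and (B3) pass to $K'$.

For a clopen $c\subseteq K$ write $c^j=K'\cap(c\times\{j\})$. Every clopen subset of $K'$ has the form $b^0\cup c^1$. For all large $t$, the set $c$ is a union of members of $\mathcal Q_t$. Fixing such a $t$, we get from (5.1) that $\int_cgr_n\,d\lambda=\int_cg_tr_n\,d\lambda$ for all $n$. The right side vanishes for large $n$. This proves (B2) for $c^1$, and it follows for $c^0$ by subtraction.

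Let $W'$ be the infinite set of numbers $k$ chosen for this system in Case 2, and let $d'_k$ be computed from the lifted families. If $k$ was chosen at a step $t$ at which $c$ is a union of members of $\mathcal Q_t$, then
$$d'_k(c^1)\ge\int_cg_t\,d\lambda-2^{1-t},\qquad d'_k(c^0)\ge\int_c(1-g_t)\,d\lambda-2^{1-t}.$$
Thus $\liminf_{k\in W'}d'_k(E)\ge\lambda'(E)$ for every clopen $E\subseteq K'$. Apply this also to $K'\setminus E$. Since $d'_k(E)+d'_k(K'\setminus E)\le1$, we obtain (B4). $\square$

**Theorem 5.6.** *Assume $\diamondsuit$. There is an infinite Boolean algebra $\mathcal A$ with the Grothendieck property such that no infinite quotient of a subalgebra of $\mathcal A$ has the Nikodym property.*

*Proof.* Let $\pi_\alpha\colon2^{\omega_1}\to2^\alpha$ be the projection. We consider two kinds of objects:

- sequences of Radon measures on $2^{\omega_1}$;
- pairs $(L,e)$, where $L\subseteq2^{\omega_1}$ is closed and $e\colon2^{\omega_1}\to2^\omega$ is continuous.

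Such a map $e$ factors through $\pi_\alpha$ for all large $\alpha<\omega_1$, and we use the same letter for the factor. All these objects are coded by their behaviour on clopen sets. So $\diamondsuit$ provides a sequence of guesses which, for each object, gives its projection to $2^\alpha$ for stationarily many $\alpha$.

We construct closed sets $K_\alpha\subseteq2^\alpha$ for $\omega\le\alpha\le\omega_1$, each projecting onto the earlier ones. Start with $K_\omega=2^\omega$. For $\alpha<\omega_1$, the space $K_\alpha$ will carry coherent liftings of the countably many systems introduced earlier. At stage $\alpha$ we proceed as follows.

- If the guess is a normal sequence on $K_\alpha$, obtain $K_{\alpha+1}$ and the liftings from Proposition 5.5.
- If the guess is a pair $(L,e)$ with $L\subseteq K_\alpha$ and $e[L]=2^\omega$, introduce a new system on $K_\alpha$ by Lemma 5.2.

Except in the first case, put $K_{\alpha+1}=K_\alpha\times\{0\}$ and lift all systems trivially. At limits take the inverse limits of the spaces and measures. At a countable limit, also choose for each system an infinite pseudo-intersection of its earlier sets $W$. Conditions (B1)–(B4) persist, because each clopen set comes from an earlier stage.

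Let $K=K_{\omega_1}$ and let $\mathcal A$ be its algebra of clopen sets. It is infinite, since $K$ maps onto $2^\omega$.

**The Grothendieck property.** Let $\langle\rho_m\rangle$ be a normal sequence on $K$. Normality is expressed by the equalities $\|\rho_m\|=1$ and $\|\rho_m\pm\rho_l\|=2$ for $m\ne l$. These are witnessed by countably many clopen sets, so the projection of the sequence to $K_\alpha$ is normal for all large $\alpha$. It is guessed at one such stage. By Proposition 5.5(2), the sequence is not pointwise null. By Lemma 2.2, $\mathcal A$ has the Grothendieck property.

**The failure of the Nikodym property.** Let $\mathcal B$ be an infinite quotient of a subalgebra of $\mathcal A$. We may regard $\mathcal B$ as an algebra of clopen subsets of a closed set $L\subseteq K$. If $St(\mathcal B)$ is scattered, it contains a non-trivial convergent sequence $x_n\to x$. The measures $n(\delta_{x_n}-\delta_x)$ then show that $\mathcal B$ lacks the Nikodym property.

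Otherwise $\mathcal B$ contains an infinite independent family. So there is a continuous $e\colon2^{\omega_1}\to2^\omega$ such that $e[L]=2^\omega$ and $L\cap e^{-1}[c]\in\mathcal B$ for each clopen $c\subseteq2^\omega$. The pair $(\pi_\alpha[L],e)$ is guessed at some stage $\alpha$. The system introduced at that stage yields a probability $\lambda$ and functions $r_n$ on $K$ satisfying (B1) and (B2). Moreover, $L\cap\{r_n=1\}\in\mathcal B$ for every $n$.

We claim that $\lambda(L)=1$. A clopen subset of $K$ disjoint from $L$ is the preimage of a clopen set $c\subseteq K_\beta$ disjoint from $\pi_\beta[L]$, for some countable $\beta\ge\alpha$. At stage $\beta$, each member of each $\mathcal F_k$ is the full preimage of a point of $\pi_\alpha[L]$, so it meets $\pi_\beta[L]$. Hence $d_k(c)=0$ for all $k$, and $c$ has measure zero by (B4). The claim follows by regularity.

Define $\mu_n(b)=n\int_br_n\,d\lambda$ for $b\in\mathcal B$. Each $b$ is the trace on $L$ of a clopen subset of $K$. By the claim and (B2), $\mu_n(b)=0$ for all large $n$. On the other hand, $\|\mu_n\|=n$ on $\mathcal B$, since $L\cap\{r_n=1\}\in\mathcal B$. Thus $\mathcal B$ lacks the Nikodym property. $\square$

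## 6. Final remarks and questions

### 6.1. The cofinality condition

By Proposition 4.2, the cofinality condition cannot be avoided by any construction whose algebras of size $\kappa$ contain independent families of size $\kappa$. An algebra of the least possible size is not known to contain such a family. This leaves one case open, and by Corollary 4.4 it can occur only if there is an inner model with a measurable cardinal.

**Question 6.1.** Does ZFC prove $\operatorname{cof}([\mathfrak{gr}]^\omega)=\mathfrak{gr}$? If not, does it still prove $\mathfrak{nik}\le\mathfrak{gr}$?

### 6.2. The role of $\diamondsuit$

In Theorem 5.6, the principle $\diamondsuit$ lets us treat the projection of an object to $K_\alpha$ exactly at stage $\alpha$. Bookkeeping under CH would treat it later, when it may have many different liftings. Both of Talagrand's examples [T1], [T2] need only CH.

**Question 6.2.** Does the conclusion of Theorem 5.6 follow from CH?
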